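\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}
\title[Systems of $p$-Laplace inequalities]{Sharp Volume-Growth Criteria for Systems of $p$-Laplace Inequalities on Weighted Graphs and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which volume bounds exclude positive solutions of
\[
-\Delta_pu\ge v^a,\qquad -\Delta_mv\ge u^b
\]
on weighted graphs, for all $p,m>1$ and $a,b>0$. The answer is an integral test on the bound which is both necessary and sufficient. In two borderline families of exponents we assume a monotonicity property of the bound. We also find the critical growth exponent on complete Riemannian manifolds. In contrast with the scalar inequality and the semilinear system, volume growth does not always play the role of dimension: if $p>m$, $a<m-1$ and $ab>(p-1)(m-1)$, the critical exponents for Euclidean spaces, for graphs and for manifolds are three different numbers. Sharpness in this range is proved on a weighted subgraph of $\mathbb Z^2$, whose volume is estimated by a duality argument.
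\end{abstract}

\subjclass[2020]{Primary 35J92, 35R02; Secondary 35B53, 58J05}
\keywords{weighted graph, $p$-Laplace operator, Lane--Emden system, volume growth, Liouville theorem}
\maketitle

\section{Introduction}

Let $(V,E,\mu)$ be a weighted graph, always assumed infinite, connected and locally finite. We study nonnegative solutions of
\begin{equation}\label{sys}
-\Delta_pu\ge v^a,\qquad -\Delta_mv\ge u^b\qquad\text{on }V,
\end{equation}
where $p,m>1$ and $a,b>0$. Fix $o\in V$ and put $M(r)=\mu(B(o,r))$. The question is which upper bounds on $M$ force $u\equiv v\equiv0$.

For the single inequality $-\Delta_pu\ge u^q$, sharp pointwise volume bounds were found in \cite{GS14,Sun16} on manifolds and, for $p=2$, in \cite{GHS23} on graphs. An integral criterion was conjectured for $p=2$ in \cite{GSV20,GHS23}. Gu, Hao, Huang and Sun proved it on graphs \cite{GHHSa}, and then showed in \cite{GHHSb} that, for $q>p-1$,
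\begin{equation}\label{scalar}
\int_1^\infty\frac{r^{\frac{pq}{p-1}-1}}{M(r)^{\frac{q-p+1}{p-1}}}\dd r=\infty
\end{equation}
excludes positive solutions. For integral criteria on manifolds see \cite{QS26}. The same four authors obtained a sharp integral criterion for \eqref{sys} with $p=m=2$ in \cite{GHHSc}. Nonexistence results for systems with two different graph $p$-Laplacians appear in \cite{MQD25}, but to our knowledge no sharp criterion is known for them.

Put
\[
A=\frac a{m-1},\qquad B=\frac b{p-1}.
\]
If $AB\le1$, then \eqref{sys} has only the zero solution on every graph (Lemma \ref{lem:pos}). So let $AB>1$, and put
\[
D_1=\frac{B(p+mA)}{AB-1},\qquad D_2=\frac{A(m+pB)}{AB-1},\qquad D_*=\frac{B(m+pA)}{AB-1}.
\]
In $\mathbb R^N$ there is no positive solution if $N\le\max\{D_1,D_2\}$, and this is sharp \cite{BVP01,MP01}. In the sharp results quoted above, the critical volume exponent equals this Euclidean critical dimension. We shall see that this fails for an open set of parameters.

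Exchanging the two inequalities exchanges $D_1$ and $D_2$. We therefore assume throughout that $D_1\ge D_2$, and that $A\le B$ if $D_1=D_2$. The identity
\[
(AB-1)(D_1-D_2)=pB(1-A)+mA(B-1)
\]
shows that then $B>1$, that $A\le1$ implies $D_1>D_2$, and that exactly one of the following cases occurs.
\[
\begin{array}{llll}
\text{(I)}&D_1>D_2,\text{ and }A>1\text{ or }p\le m;&D=D_1,&\theta=AB-1.\\[2pt]
\text{(II)}&A<1\text{ and }p>m;&D=D_*,&\theta=\frac{AB-1}{1-A}.\\[2pt]
\text{(III)}&p=m\text{ and }a=b;&D=D_1,&\theta=A-1.\\[2pt]
\text{(IV)}&A=1\text{ and }p>m.\\[2pt]
\text{(V)}&D_1=D_2\text{ and }1<A<B.
\end{array}
\]
Call a nondecreasing function $W:[1,\infty)\to(0,\infty)$ a \emph{Liouville bound} if \eqref{sys} has only the zero solution on every weighted graph with $M(r)\le W(r)$ for all $r\ge1$.

\begin{theorem}\label{thm:main}
In cases \textup{(I)}, \textup{(II)} and \textup{(III)}, $W$ is a Liouville bound if and only if
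\begin{equation}\label{test}
\int_1^\infty\Big(\frac{r^D}{W(r)}\Big)^{\theta}\frac{\dd r}r=\infty .
\end{equation}
\end{theorem}

No regularity of $W$ is required, so one may take $W=M$. Case (III) contains the criterion \eqref{scalar} of \cite{GHHSb}. Cases (I) and (III) with $p=m=2$ give the criteria of \cite{GHHSc}. The two remaining cases have codimension one.

\begin{theorem}\label{thm:border}
Let $W(r)=r^{D_1}L(r)$ with $L$ nondecreasing. Then $W$ is a Liouville bound if and only if
\[
\int_1^\infty\frac{\dd r}{rL(r)^{B-1}}=\infty\ \text{ in case \textup{(IV)}},\qquad
\int_1^\infty\frac{(\log r)^B\dd r}{rL(r)^{AB-1}}=\infty\ \text{ in case \textup{(V)}}.
\]
\end{theorem}

On a Riemannian manifold, $M(r)$ is the volume of the geodesic ball, and solutions are positive locally Lipschitz weak solutions.

\begin{theorem}\label{thm:mfd}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
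\item In cases \textup{(I)}, \textup{(III)} and \textup{(V)}, Theorems \ref{thm:main} and \ref{thm:border} also hold for the class of complete noncompact Riemannian manifolds.
\item In cases \textup{(II)} and \textup{(IV)}, the critical exponent for this class is $D_2+m$. That is, if $M(r)\le Cr^{d}$ for $r\ge1$ and $d<D_2+m$, there is no positive solution. For each $d>D_2+m$ there is a complete three-dimensional manifold with $M(r)\le r^d$ for $r\ge1$ which carries one. In case \textup{(II)} there is also no positive solution if
\[
\int_1^\infty\Big(\frac{r^{D_2+m}}{M(r)}\Big)^{\frac1{m-1}}\frac{\dd r}r=\infty .
\]
\end{enumerate}
\end{theorem}

We do not claim that the last test is sharp at the logarithmic level. In case (II),
\[
D_2+m<D_*=D_2+m+\frac{m(1+B)}\theta<D_1=D_*+\frac{(p-m)B}{\theta}.
\]
For example, the critical exponent of the system $-\Delta_3u\ge\sqrt v$, $-\Delta v\ge u^8$ is $16$ for Euclidean spaces, $14$ for graphs and $9$ for manifolds. On graphs, $r^{14}(\log 2r)^\kappa$ is a Liouville bound exactly when $\kappa\le\frac12$.

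The reason is the following. When $A<1$, confining the flux of $v$ to a thin set makes the total source $\sum v^a\mu$ small. When $p>m$, a thin set can be attached to the rest of the space by edges that conduct well for $\Delta_p$ and badly for $\Delta_m$. The effect grows as these edges become shorter, and on a graph their length cannot be less than one.

The nonexistence proofs use test functions in the manner of \cite{BVP01,MP01}, and need neither Green functions nor flow decomposition. We avoid logarithmic losses by differentiating in the radius of the cutoff, a device used for lifespan estimates in \cite{IS19}. The combination of the Picone and Caccioppoli inequalities in Proposition \ref{prop:key} has a counterpart for $p=m=2$ in \cite{GHHSc}. Case (IV) uses small negative powers as in \cite{GS14}. The main new points are the estimate in case (II) and the construction in Proposition \ref{prop:wedge}, which shows that it is sharp.

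\section{Preliminaries}

The edge weights satisfy $\mu_{xy}=\mu_{yx}>0$ for $x\sim y$. With $\mu(x)=\sum_{y\sim x}\mu_{xy}$ and $\Phi_p(t)=|t|^{p-2}t$, the $p$-Laplacian is
\[
\Delta_pu(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}\Phi_p(u(y)-u(x)).
\]
Let $d$ be the graph distance and $\Omega_r=B(o,r)=\{x:d(o,x)\le r\}$. We write
\[
\int f=\sum_x\sum_{y\sim x}\mu_{xy}f(x,y).
\]
Functions of one vertex are evaluated at $x$ unless stated otherwise, so for them $\int f=\sum_x f(x)\mu(x)$. For $v>0$ put $z_v(x,y)=(1-v(y)/v(x))_+$. Summation by parts gives, for finitely supported $\varphi$,
\begin{equation}\label{parts}
\int(-\Delta_mv)\varphi=\int(vz_v)^{m-1}\big(\varphi(x)-\varphi(y)\big).
\end{equation}

\begin{lemma}\label{lem:pos}
If $(u,v)\ne(0,0)$ is a nonnegative solution of \eqref{sys}, then $u,v>0$, $AB>1$ and $v<1$.
\end{lemma}

\begin{proof}
A nonnegative $p$-superharmonic function that vanishes at a vertex vanishes at its neighbours, hence everywhere. By \eqref{sys}, $u\equiv0$ if and only if $v\equiv0$. Thus $u,v>0$. Consequently $v^a\le-\Delta_pu<u^{p-1}$ and $u^b<v^{m-1}$, so $v^{(m-1)(AB-1)}<1$. This excludes $AB=1$ and gives $v<1$ when $AB>1$. If $AB<1$, then $v>1$. Every $x$ then has a neighbour $y$ with $u(y)<u(x)-1$, which contradicts $u>0$.
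\end{proof}

The next lemma gives discrete forms of the inequalities of Caccioppoli and Picone.

\begin{lemma}\label{lem:CP}
Let $u,v>0$ with $-\Delta_mv\ge f\ge0$, and let $\psi,\phi\ge0$ be finitely supported. Let $\eta\ge0$ satisfy $\psi(x)-\psi(y)\le\eta(x)\psi(x)$ for $y\sim x$. Then, for $0<\eps\le m-1$ and $\gamma=m-1-\eps$,
\begin{gather}
\int fv^{-\eps}\psi+\frac\eps2\int v^\gamma z_v^m\psi\le C_m\,\eps^{1-m}\int v^\gamma\eta^m\psi,\label{cacc}\\
\int\frac{-\Delta_pu}{u^{p-1}}\,\phi^p\le\int\big(\phi(x)-\phi(y)\big)_+^p.\label{picone}
\end{gather}
\end{lemma}

\begin{proof}
Take $\varphi=v^{-\eps}\psi$ in \eqref{parts}. If $z=z_v(x,y)>0$, then $(1-z)^{-\eps}\ge1+\eps z$ gives
\[
v(x)^\eps\big(\varphi(x)-\varphi(y)\big)\le(1+\eps z)\big(\psi(x)-\psi(y)\big)-\eps z\psi(x)\le(m\eta-\eps z)\psi(x).
\]
Since $m\eta z^{m-1}\le\frac\eps2z^m+C_m\eps^{1-m}\eta^m$, we obtain \eqref{cacc}.

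For \eqref{picone}, test $-\Delta_pu$ with $\phi^p/u^{p-1}$. With $z=z_u$, the integrand is $z^{p-1}(\phi(x)^p-(1-z)^{1-p}\phi(y)^p)$. By convexity of $t^p$ it is at most $(\phi(x)-\phi(y))_+^p$.
\end{proof}

\section{Flux estimates}\label{sec:flux}

In this section $(u,v)$ is a positive solution of \eqref{sys}. Constants depend only on $p,m,a,b$, and $s$ is a large number depending only on these exponents. A \emph{cutoff at scale $r\ge1$} is a function $\chi:V\to[0,1]$ that vanishes outside $\Omega_r$ and satisfies $|\chi(x)-\chi(y)|\le2/r$ for $x\sim y$. For such $\chi$ put $M=M(r)$ and
\begin{align*}
I_u&=\int v^a\chi^s,&Q_u&=\frac1r\int(uz_u)^{p-1}\chi^{s-1},\\
I_v&=\int u^b\chi^s,&Q_v&=\frac1r\int(vz_v)^{m-1}\chi^{s-1}.
\end{align*}
By \eqref{parts}, $I_u\le CQ_u$. Inequality \eqref{cacc} with $\psi=\chi^s$ and $\eta=2s/(r\chi)$ gives, for fixed $0<\gamma<m-1$,
\begin{equation}\label{cacc2}
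\int u^bv^{\gamma-m+1}\chi^s+\int v^\gamma z_v^m\chi^s\le Cr^{-m}\int v^\gamma\chi^{s-m}.
\end{equation}

\begin{lemma}\label{lem:flux}
Fix $0\le q_0<m-1<q_1$, and define $J$ and $N$ by
\[
J=\int_{\Omega_r}v^{q_0},\qquad \int v^{q_1}\chi^s=JN^{q_1-q_0}.
\]
For fixed $q\in(q_0,q_1)$ and $s$ large,
\begin{equation}\label{interp}
\int v^q\chi^{s-\max\{p,m\}}\le JN^{q-q_0},\qquad Q_v\le Cr^{-m}JN^{m-1-q_0}.
\end{equation}
The same holds for $u$, with $p$ in place of $m$. In particular,
\begin{equation}\label{super}
Q_u\le Cr^{-p}M^{1-\frac1B}I_v^{\frac1B},\qquad\text{and}\qquad Q_v\le Cr^{-m}M^{1-\frac1A}I_u^{\frac1A}\ \text{ if }A>1.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is H\"older's inequality. Choose $\gamma<m-1$ so close to $m-1$ that $\gamma$ and $\gamma'=(m-1)(m-\gamma)$ lie in $(q_0,q_1)$. Since $\frac{m-1}m\gamma+\frac1m\gamma'=m-1$,
\[
Q_v\le\frac1r\Big(\int v^\gamma z_v^m\chi^s\Big)^{\frac{m-1}m}\Big(\int v^{\gamma'}\chi^{s-m}\Big)^{\frac1m}.
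\]
Now apply \eqref{cacc2} and the first estimate. For \eqref{super} take $q_0=0$, and $q_1=b$ or $q_1=a$.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $A\le1$, then $\int_{\Omega_r}v^a\le CM(2r)r^{-D_2}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff at scale $r$. For $0<\gamma<a$ put $\eps=m-1-\gamma$ and $q_1=ab/(a+\eps)$. As $\gamma\to a$ we have $q_1\to bA>p-1$, so we can fix $\gamma$ with $q_1>p-1$. Define $N_u,N_v$ by $\int u^{q_1}\chi^s=MN_u^{q_1}$ and $I_u=MN_v^a$.

By \eqref{cacc2} and H\"older's inequality, $\int u^bv^{-\eps}\chi^s\le Cr^{-m}MN_v^\gamma$. Since
$u^{q_1}=(u^bv^{-\eps})^{\frac a{a+\eps}}(v^a)^{\frac\eps{a+\eps}}$,
H\"older's inequality gives $N_u^b\le Cr^{-m}N_v^{m-1}$. On the other hand, $I_u\le CQ_u$ and Lemma \ref{lem:flux} give $N_v^a\le Cr^{-p}N_u^{p-1}$. Eliminating $N_u$, we find $N_v^a\le Cr^{-D_2}$. Use this at scale $2r$, with $\chi=1$ on $\Omega_r$.
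\end{proof}

\begin{proposition}\label{prop:key}
In cases \textup{(I)} and \textup{(II)}, every cutoff at scale $r$ satisfies
\begin{equation}\label{key}
Q_v^{1+\theta}\le C\Big(\frac{M(2r)}{r^D}\Big)^\theta I_v .
\end{equation}
\end{proposition}

\begin{proof}
If $A>1$, then \eqref{super} and $I_u\le CQ_u$ give
$Q_v^{AB}\le Cr^{-mAB-pB}M^{AB-1}I_v$, which implies \eqref{key}.

In the remaining cases let $q_0=0$ in case (I) and $q_0=a$ in case (II). Since $AB>1$, we can fix $\gamma\in(q_0,m-1)$ such that
\[
q_1:=\frac{(a+\gamma)B}{B+1}>m-1 .
\]
Let $J,N$ be as in Lemma \ref{lem:flux}, and put $\phi=(v^\gamma\chi^s)^{1/p}$. Because $v(y)\ge(1-z_v)v(x)$,
\[
\big(\phi(x)-\phi(y)\big)_+^p\le Cv^\gamma\big(r^{-p}\chi^{s-p}+z_v^p\chi^s\big).
\]
If $p\le m$, we use $z_v^p\le r^{-p}+r^{m-p}z_v^m$. If $p>m$, we use $z_v^p\le z_v^m$, which holds because $z_v\le1$. With $k=\min\{p,m\}$, the estimates \eqref{picone}, \eqref{cacc2} and \eqref{interp} then give
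\[
\int v^{a+\gamma}u^{1-p}\chi^s\le Cr^{-k}JN^{\gamma-q_0}.
\]
Since $v^{q_1}=(v^{a+\gamma}u^{1-p})^{\frac B{B+1}}(u^b)^{\frac1{B+1}}$, H\"older's inequality yields
\[
(JN^{q_1-q_0})^{B+1}\le C\big(r^{-k}JN^{\gamma-q_0}\big)^BI_v,
\quad\text{that is,}\quad JN^{aB-q_0}\le Cr^{-kB}I_v .
\]
In both cases $aB-q_0=(1+\theta)(m-1-q_0)$. Hence, by \eqref{interp},
\[
Q_v^{1+\theta}\le Cr^{-m(1+\theta)-kB}J^\theta I_v .
\]
In case (I) we have $k=p$, $J=M$ and $m(1+\theta)+pB=\theta D_1$. In case (II) we have $k=m$, $J\le CM(2r)r^{-D_2}$ by Lemma \ref{lem:apriori}, and $m(1+\theta)+mB+\theta D_2=\theta D_*$.
\end{proof}

\section{Construction of positive solutions}

Since $ab\ne(p-1)(m-1)$, a solution of $-\Delta_pu\ge cv^a$, $-\Delta_mv\ge cu^b$ with $c>0$ becomes a solution of \eqref{sys} after $u$ and $v$ are multiplied by suitable constants. Multiplying $\mu$ by a constant does not change \eqref{sys}. So constant factors do not matter, either in the system or in the volume bound.

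Call a smooth function $\ell:[1,\infty)\to(0,\infty)$ \emph{$\eps$-admissible} if
\[
\int_1^\infty\ell(r)\frac{\dd r}r<\infty,\qquad |r\ell'|+|r^2\ell''|\le\eps\ell .
\]
Such a function tends to zero and satisfies $\ell(r)\ge cr^{-\eps}$.

\begin{lemma}\label{lem:reg}
Let $D,\theta,\eps>0$, and let $W$ be nondecreasing. If the integral in \eqref{test} converges, there is an $\eps$-admissible $\ell$ with $r^D\ell(r)^{-1/\theta}\le W(r)$ for $r\ge1$.
\end{lemma}

\begin{proof}
For $\delta$ small and $C$ large take
\[
\ell(r)=C\int_1^\infty\frac{(t^D/W(t))^\theta}{(r/t)^\delta+(t/r)^\delta}\,\frac{\dd t}t .
\]
Admissibility follows from Fubini's theorem and differentiation of the kernel. For $r\ge2$, integrating only over $[r/2,r]$ gives $\ell(r)\ge(r^D/W(r))^\theta$. For $r\le2$ it suffices to enlarge $C$.
\end{proof}

\subsection{Half-lines}

\begin{proposition}\label{prop:line}
In cases \textup{(I)}, \textup{(III)}, \textup{(IV)} and \textup{(V)}, suppose that the relevant integral in Theorem \ref{thm:main} or \ref{thm:border} converges. Then some weighted half-line with $M\le W$ carries a positive solution, and $u,v$ change by a bounded factor along each edge.
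\end{proposition}

\begin{proof}
Below $\eps$ is small. In cases (I), (III) and (IV), with $\theta=AB-1$ in case (IV), take $\ell$ from Lemma \ref{lem:reg} and put
\[
\widetilde W(n)=n^{D_1}\ell(n)^{-1/\theta},\qquad g_n=\ell(n)/n .
\]
In case (V), apply Lemma \ref{lem:reg} to $t\mapsto L(e^t)$ with $\theta=AB-1$ and $D=(B+1)/\theta$, and put
\[
\widetilde W(n)=n^{D_1}\Big(\frac{(\log n)^{B+1}}{\ell(\log n)}\Big)^{1/\theta},\qquad g_n=\frac{\ell(\log n)}{n\log n}.
\]
In all cases $\widetilde W\le W$ and $\sum g_n<\infty$. On $\{3,4,\dots\}$ give the edge $\{n,n+1\}$ the weight $w_n=\widetilde W(n)/n$. Then $\mu(n)\asymp w_n$ and $M(r)\le CW(r)$. Define
\[
v(n)=\sum_{k\ge n}\Big(\frac1{w_k}\sum_{i\le k}g_i\Big)^{\frac1{m-1}}.
\]
Then $-\mu(n)\Delta_mv(n)=g_n$. Since $D_1>m$, we have $v(n)^{m-1}\asymp n^m/\widetilde W(n)$. In case (III), $w_nv(n)^a\asymp g_n$, and we take $u=v$.

In the other cases put $f_n=w_nv(n)^a\asymp n^{mA-1}\widetilde W(n)^{1-A}$ and
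\[
u(n)=\sum_{k\ge n}\Big(\frac1{w_k}\sum_{i\le k}f_i\Big)^{\frac1{p-1}},
\]
so that $-\mu(n)\Delta_pu(n)=f_n$. Note that $mA+D_1(1-A)=D_1-D_2$. Thus $\sum_{i\le n}f_i\asymp\lambda_nnf_n$ with $\lambda_n=1$ in cases (I) and (IV). In case (V) the same holds with $\lambda_n=\log n$, because $1-\frac{(B+1)(A-1)}{AB-1}=\frac{B-A}{AB-1}>0$. As $D_2>p$, we get $u(n)^{p-1}\asymp\lambda_nn^{p+mA}\widetilde W(n)^{-A}$. Therefore
\[
w_nu(n)^b\asymp\frac{\lambda_n^B}n\Big(\frac{n^{D_1}}{\widetilde W(n)}\Big)^{AB-1}=g_n.\qedhere
\]
\end{proof}

\subsection{A wedge in the square lattice}

To treat graphs and manifolds together, we give each edge $e$ a mass $\mu_e$ and a length $\rho_e\le1$. With $\mu(\xi)=\sum_{e\ni\xi}\mu_e$, we consider at each vertex $\xi$ the system
\begin{equation}\label{net}
\begin{aligned}
\sum_{e=\{\xi,\xi'\}}\mu_e\rho_e^{-p}\Phi_p\big(u(\xi)-u(\xi')\big)&\ge\mu(\xi)v(\xi)^a,\\
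\sum_{e=\{\xi,\xi'\}}\mu_e\rho_e^{-m}\Phi_m\big(v(\xi)-v(\xi')\big)&\ge\mu(\xi)u(\xi)^b.
\end{aligned}
\end{equation}
For $\rho\equiv1$ this is \eqref{sys}. The \emph{column} of an edge of $\mathbb Z^2$ is the smaller first coordinate of its endpoints.

\begin{proposition}\label{prop:wedge}
Assume case \textup{(II)}, and let $\omega_0:=\frac{(p-m)B}{m+pB}<\omega\le1$. There is $\eps>0$ with the following property. For every $\eps$-admissible $\ell$ there are an infinite connected subgraph of $\{n\ge n_0\}\times\mathbb Z$ with finite columns, and masses $\mu_e>0$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item with $\rho_e=n^{\omega-1}$ in column $n$, the system \eqref{net} has a positive solution that changes by a bounded factor along each edge;
\item the total mass of the edges in the columns $n\le N$ is at most
\[
CN^{\omega D(\omega)}\ell(N)^{-1/\theta},\qquad D(\omega)=D_2+m+\frac{m+pB}\theta\Big(1-\frac{\omega_0}\omega\Big).
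\]
\end{enumerate}
In particular $D(1)=D_*$, and $D(\omega)\to D_2+m$ as $\omega\downarrow\omega_0$.
\end{proposition}

\begin{proof}
We first prescribe $u$ and $v$. Then \eqref{net} is linear in the masses, and we solve it recursively. Finally we bound the masses by means of a solution of the dual inequalities.

Fix $\kappa>0$ with
\begin{equation}\label{kappa}
\kappa(m-1)<\min\Big\{\omega(p-m),\ \frac{(\omega-\omega_0)(m+pB)}{AB-1}\Big\}.
\end{equation}
We then choose $\eps$ small, $K$ large and $n_0$ large, in this order. In Steps 1--4 the constants $c,C$ do not depend on $K$ or $n_0$, and $o(1)$ refers to $n\to\infty$, uniformly in $j$.

\smallskip\noindent\emph{Step 1: the vertices and the functions.}
For $(n,j)\in\mathbb Z^2$ with $n\ge n_0$ put $r=n^\omega$, $\rho=r/n$, $\ell=\ell(n)$, and
\begin{gather*}
h=\big(K^{-B-1}r^{-m-pB}\big)^{\frac1{AB-1}},\quad H=\big(\ell n^{(p-m)B}r^{-m-pB}\big)^{\frac1{AB-1}},\quad F=r^mH^{A-1},\\
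v=n^{-\kappa}2^{-j},\qquad Y=v^{m-1},\qquad x=Y/H,\qquad y=h/Y,\\
u=u_1+u_2,\qquad u_1^b=K^{-1}r^{-m}h,\qquad u_2^b=K^B\ell r^{-m}Y .
\end{gather*}
Direct substitution gives
\begin{equation}\label{ident}
u_1^{p-1}=Kr^ph^A,\qquad u_2^{p-1}=K\rho^{p-m}FHx^{1/B},\qquad v^a=r^{-m}FHx^A .
\end{equation}
Let $S$ be the set of points with $x\le1$ and $y\le1$. Along a row, where $j$ is fixed, $n\partial_n\log f$ lies between two positive constants independent of $\eps$ for each of $f=x,\,1/y,\,F,\,1/u_1,\,1/u_2$. Moreover $n|\partial_nu|$ is decreasing along a row. The product $xy=h/H$ decays like a power of $n$, and $(xy)^{1-A}\le\ell$ for $\eps$ small and $n_0$ large. Hence, on $S$,
\begin{equation}\label{ub}
y\le\ell x^{A-1},\qquad u^b\le Cr^{-m}Y\big(K^B\ell+y/K\big)\le CK^{-1}r^{-m}Y .
\end{equation}

We use the \emph{horizontal} edges $(n,j)\to(n+1,j)$ and the \emph{vertical} edges $(n,j)\to(n,j+1)$ with both ends in $S$. Both $u$ and $v$ decrease along them. A vertex is \emph{last} if it has no outgoing horizontal edge; then $x\ge\frac12$. It is \emph{lowest} if it has no outgoing vertical edge; then $y>2^{1-m}$. No vertex is both, and we call the other vertices \emph{ordinary}.

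For an edge $e$ from $\xi$ to $\xi'$ put
\[
P_e=\rho_e^{-p}\big(u(\xi)-u(\xi')\big)^{p-1},\qquad Q_e=\rho_e^{-m}\big(v(\xi)-v(\xi')\big)^{m-1}.
\]
With all quantities evaluated at $\xi$, and with fixed $c_1,c_2>0$,
\begin{equation}\label{PQ}
\begin{aligned}
&\text{horizontal:}&&P_e\asymp nr^{-p}u^{p-1},&&Q_e\asymp nr^{-m}Y;\\
&\text{vertical:}&&P_e=c_1K\rho^{-m}FHx^{1/B},&&Q_e=c_2\rho^{-m}Hx .
\end{aligned}
\end{equation}
Define the vectors
\[
\mathbf s_e=\big(P_e-v(\xi)^a,\ Q_e-u(\xi)^b\big),\qquad \mathbf d_e=\big(P_e+v(\xi')^a,\ Q_e+u(\xi')^b\big).
\]
The system \eqref{net} at a vertex says that, in both components,
\begin{equation}\label{bal}
\sum_{e\text{ outgoing}}\mu_e\mathbf s_e\ge\sum_{e\text{ incoming}}\mu_e\mathbf d_e .
\end{equation}

\smallskip\noindent\emph{Step 2: slopes.}
By \eqref{ub} and \eqref{PQ}, the second component of each $\mathbf s_e$ is positive. The \emph{slope} of a vector is its first component divided by its second. We claim that at each vertex the slope of every incoming $\mathbf d_e$ is smaller than that of the outgoing vertical $\mathbf s_e$, and larger than that of the outgoing horizontal $\mathbf s_e$.

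Let $\Lambda=KFx^{1/B-1}$ at the given vertex. On a vertical edge, $v^a=o(P_e)$ and $u^b=o(Q_e)$, since $1/B<A$ and $\rho/r=1/n$. So the outgoing and incoming vertical slopes are
\[
\Big(\frac{c_1}{c_2}+o(1)\Big)\Lambda\qquad\text{and}\qquad\Big(2^{-(m-1)(1-1/B)}\frac{c_1}{c_2}+o(1)\Big)\Lambda .
\]
The second is smaller because $B>1$. By \eqref{ident} and \eqref{PQ}, both horizontal slopes are at most
\[
C\big(n^{m-p}(u/u_2)^{p-1}+n^{-1}\big)\Lambda=o(\Lambda),
\]
because $(u_1/u_2)^b\le1/\ell$ and $p>m$.

It remains to compare the two horizontal slopes. As $n|\partial_nu|$ decreases, along a row we have
\begin{align*}
u(n)-u(n+1)&\le\tfrac n{n+1}\big(u(n-1)-u(n)\big),\\
v(n)-v(n+1)&\ge\big(\tfrac{n-1}n\big)^{1+\kappa}\big(v(n-1)-v(n)\big).
\end{align*}
So, from the incoming to the outgoing edge, $P_e/Q_e$ is multiplied by at most
\[
1-\frac{\omega(p-m)-\kappa(m-1)}n+O(n^{-2})\le1-\frac cn .
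\]
Since $u^b\le CQ_e/(Kn)$ on these edges, the claim follows for large $K$.

\smallskip\noindent\emph{Step 3: the masses.}
Let $o$ be the vertex of $S$ with $n=n_0$ and the smallest $j$. It has no incoming edge. Give its vertical edge $e_0$ mass $1$, and its horizontal edge, if there is one, mass $0$. Then \eqref{bal} holds at $o$. Visit the other vertices in lexicographic order, and choose nonnegative masses on the outgoing edges as follows.
\begin{itemize}[leftmargin=*]
\item At an ordinary vertex, require equality in both components of \eqref{bal}.
\item At a last vertex, require equality in the second component.
\item At a lowest vertex, require equality in the first component. This is possible because there $P_e\ge cKnh^A>v^a$.
\end{itemize}
By Step 2 these masses exist, and \eqref{bal} holds everywhere. Keep only the edges of positive mass and their endpoints. Each such edge is reached from $o$, and positive incoming mass forces positive outgoing mass. The resulting graph is therefore connected and infinite, and (i) holds.

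\smallskip\noindent\emph{Step 4: the dual inequalities.}
Fix $N\ge n_0$, and put
\[
\pi(n)=\ell(n)+\tau\min\{n/N,N/n\}^\eps .
\]
Let $N_j$ be the first coordinate of the last vertex in row $j$. The bounds on $n\partial_n\log x$ give $N_{j+1}\ge(1+c)N_j$. Hence, for $n_0$ large and $\tau>0$ small, both independent of $N$,
\[
\beta_0(j):=K^2\sum_{i\ge j}\pi(N_i)\le CK^2\int_{n_0}^\infty\pi(t)\frac{\dd t}t\le K^{-B}.
\]
At ordinary vertices define
\[
\alpha=\frac\pi F\big(2+x^\eps-y^\eps\big),\qquad\beta=\beta_0(j)+\sqrt K\,\pi x^{A-1}.
\]
At last vertices keep this $\beta$ and put $\alpha=0$. At lowest vertices put $\beta=0$ and $\alpha=\frac\pi F(2+x^\eps-y^\eps+c_0)$, where $c_0=\vartheta(1-\vartheta)$ and $\vartheta=2^{-\eps(m-1)}$. Let
\[
g=\frac{\pi v^a}F=\pi r^{-m}Yx^{A-1}.
\]
The function $g$ changes by a bounded factor along each edge. By \eqref{ub},
\begin{equation}\label{cost}
\alpha v^a+\beta u^b\le Cg\qquad\text{on }S.
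\end{equation}
We claim that, for each edge $e$ from $\xi$ to $\xi'$,
\begin{equation}\label{gain}
G_e:=P_e\big(\alpha(\xi)-\alpha(\xi')\big)+Q_e\big(\beta(\xi)-\beta(\xi')\big)\ge c\sqrt K\,g(\xi).
\end{equation}
For small $\eps$, the two nonzero expressions for $\alpha$ and the function $\pi x^{A-1}$ decrease along rows by a factor at most $1-c/n$ per step. We check five types of edges, using \eqref{ident} and \eqref{PQ}.

(1) \emph{$e$ is horizontal and $\xi$ is ordinary.} Then $\xi'$ is not lowest, and $\alpha$ does not increase. So
$G_e\ge cr^{-m}Y\sqrt K\pi x^{A-1}=c\sqrt Kg$.

(2) \emph{$e$ is horizontal and both ends are lowest.} Then $Y\asymp h$, and
\[
G_e\ge cr^{-p}u_1^{p-1}\pi/F=cK\pi h^A/F\ge cKg .
\]

(3) \emph{$e$ is horizontal, $\xi$ is lowest and $\xi'$ is ordinary.} Now $\alpha$ drops by at least $c\pi/F$, so the first term of $G_e$ is at least $cKng$. Since $y\asymp1$, \eqref{ub} gives $\beta_0\le1\le C\pi x^{A-1}$. So the second term is at least $-C\sqrt Kng$.

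(4) \emph{$e$ is vertical and $\xi$ is ordinary.} If $\xi'$ is lowest, then $y(\xi')^\eps-y(\xi)^\eps\ge c_0$. So in every case $\alpha$ drops by at least $c\pi x^\eps/F$. Also $\beta$ rises by at most $C\sqrt K\pi x^{A-1}$. Since $1/B+\eps\le A$,
\[
G_e\ge\rho^{-m}\pi H\big(cKx^{1/B+\eps}-C\sqrt Kx^A\big)\ge cK\rho^{-m}\pi Hx^A=cKn^mg .
\]

(5) \emph{$e$ is vertical and $\xi$ is last.} Then $x\asymp1$, $\alpha$ rises by at most $4\pi/F$, and $\beta_0$ drops by $K^2\pi(n)$. So
$G_e\ge\rho^{-m}\pi H(cK^2-CK)\ge cK^2g$.

This proves \eqref{gain} for large $K$. Write $\boldsymbol\lambda=(\alpha,\beta)$. Enlarging $K$, we obtain from \eqref{cost} and \eqref{gain}
\begin{equation}\label{dual}
\boldsymbol\lambda(\xi)\cdot\mathbf s_e-\boldsymbol\lambda(\xi')\cdot\mathbf d_e\ge g(\xi).
\end{equation}

\smallskip\noindent\emph{Step 5: the volume.}
At a vertex other than $o$, a component of \eqref{bal} can be strict only if the corresponding component of $\boldsymbol\lambda$ is zero. Take the scalar product with $\boldsymbol\lambda$ and sum over all vertices with $n\le N$. Using \eqref{dual} and $\boldsymbol\lambda\cdot\mathbf d_e\ge0$, we get
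\[
\sum_{e\text{ in columns }\le N}\mu_e\,g(\xi)\le\boldsymbol\lambda(o)\cdot\mathbf s_{e_0}\le C,
\]
where $\xi$ is the tail of $e$ and $C$ does not depend on $N$. For $n\le N$,
\[
g\ge\tau(n/N)^\eps\,\frac{h(n)^A}{F(n)}\ge\tau\,\frac{h(N)^A}{F(N)}.
\]
Finally, $F(N)h(N)^{-A}$ is a constant multiple of $N^{\omega D(\omega)}\ell(N)^{-1/\theta}$. This proves (ii).
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:border} and \ref{thm:mfd}}

Put $\chi_0(t)=t(1-t)_+$ and $\zeta(t)=\int_t^\infty\chi_0^{s-1}$ for $t\ge0$. Then
\begin{equation}\label{zeta}
-t\zeta'(t)\ge\chi_0(t)^s,\qquad \zeta(t)-\zeta(t')\le C|t'-t|\,\chi_0(t)^{s-1}\quad\text{if }0\le t'\le2t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the integral in \eqref{test} converges. In cases (I) and (III), Proposition \ref{prop:line} shows that $W$ is not a Liouville bound. In case (II), use Lemma \ref{lem:reg} and Proposition \ref{prop:wedge} with $\omega=1$. The ball $B(o,r)$ lies in $\{n\le n_0+r\}$, so $M(r)\le CW(r)$, and we rescale $\mu$.

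Conversely, let $(u,v)$ be a positive solution. For $r\ge1$ let $t=(d(o,\cdot)+1)/r$. Then $\chi=\chi_0(t)$ is a cutoff at scale $r$, and $t(y)\le2t(x)$ for $y\sim x$. The functions
\[
G_u(r)=\int v^a\zeta(t),\qquad G_v(r)=\int u^b\zeta(t)
\]
are $C^1$, nondecreasing, zero at $r=1$ and positive for $r>1$. By \eqref{parts} and \eqref{zeta},
\begin{equation}\label{GG}
G_u\le CQ_u,\qquad G_v\le CQ_v,\qquad rG_u'\ge I_u,\qquad rG_v'\ge I_v .
\end{equation}
In cases (I) and (II), Proposition \ref{prop:key} gives
\[
\Big(\frac{r^D}{M(2r)}\Big)^\theta\frac1r\le C\frac{G_v'}{G_v^{1+\theta}} .
\]
The right-hand side is integrable on $(2,\infty)$. So \eqref{test} fails for every $W\ge M$.

If $D_1=D_2$, then $D_1(A-1)=mA$ and $D_1(B-1)=pB$. So \eqref{super} and \eqref{GG} give
\begin{equation}\label{ode}
rG_u'\ge c\Big(\frac{r^{D_1}}{M(r)}\Big)^{A-1}G_v^A,\qquad rG_v'\ge c\Big(\frac{r^{D_1}}{M(r)}\Big)^{B-1}G_u^B .
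\end{equation}
In case (III) we add these inequalities and apply the same argument to $G_u+G_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:border}]
The conditions are necessary by Proposition \ref{prop:line}. For sufficiency, let $(u,v)$ be a positive solution on a graph with $M\le W$. Write $L_T=L(e^T)$.

\smallskip\noindent\emph{Case \textup{(V)}.}
Put $X(\tau)=G_u(e^\tau)$ and $Y(\tau)=G_v(e^\tau)$. By \eqref{ode}, $X'\ge cL_T^{1-A}Y^A$ and $Y'\ge cL_T^{1-B}X^B$ on $[0,T]$. Let $\langle\cdot\rangle$ be the mean over $[0,T]$, let $\chi=\chi_0(\tau/T)$, and put
\[
\Psi(T)=\int_0^\infty Y'(\tau)\zeta(\tau/T)\dd\tau=\langle Y\chi^{s-1}\rangle .
\]
Then $\Psi'\ge\langle Y'\chi^s\rangle$. H\"older's inequality and integration by parts give
\[
\Psi^A\le\langle Y^A\chi^s\rangle\le CL_T^{A-1}\langle X'\chi^s\rangle\le\frac{CL_T^{A-1}}T\langle X^B\chi^s\rangle^{\frac1B}\le\frac{CL_T^{A-1}}T\big(L_T^{B-1}\Psi'\big)^{\frac1B}.
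\]
Thus $T^BL_T^{1-AB}\le C\Psi'/\Psi^{AB}$, and the right-hand side is integrable at infinity.

\smallskip\noindent\emph{Case \textup{(IV)}.}
Here $a=m-1$ and $D_1(1-1/B)=p+m$. Put $R=d(o,\cdot)+2$, $t=T^{-1}\log R$, $\chi=\chi_0(t)$ and $\Psi(T)=\int u^b\zeta(t)$. For $y\sim x$ we have $t(y)\le2t(x)$ and $|t(x)-t(y)|\le2/(TR(x))$. Hence
\[
T\Psi'\ge\int u^b\chi^s,\qquad\Psi\le\frac CT\int R^{-1}(vz_v)^{m-1}\chi^{s-1}.
\]
Let $T$ be large and $\gamma=m-1-1/T$. Apply \eqref{cacc} with $\eps=1/T$, $\psi=\chi^s$ and $\eta=2s/(TR\chi)$. Together with $v<1$ and Young's inequality, it gives
\[
\Psi\le\frac CT\int v^\gamma\big(z_v^m\chi^s+R^{-m}\chi^{s-m}\big)\le\frac CT\int v^\gamma R^{-m}\chi^{s-m}.
\]
For any $\lambda>0$, $v^\gamma\le e^\lambda v^a+e^{-\lambda\gamma T}$. Suppose that $L_T\le e^T$. For a large fixed $\lambda$, the second term then contributes at most $Ce^{-T}$. As $\Psi$ is positive and nondecreasing, this can be absorbed for large $T$:
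\begin{equation}\label{iv}
\Psi\le\frac CT\int v^aR^{-m}\chi^{s-m}.
\end{equation}

Every $\psi=R^k\chi^{s-m}$ with fixed $k\in\mathbb R$ satisfies the hypothesis of Lemma \ref{lem:CP} with $\eta=C/(R\chi)$. Put $\tilde u=R^{D_1/b}u$ and $w=R^{-D_1}$. Testing the inequality for $u$ with $R^{-m}\chi^{s-m}$ gives
\[
\int v^aR^{-m}\chi^{s-m}\le C\int(\tilde uRz_u)^{p-1}\chi^{s-m-1}w .
\]
Fix $\delta<p-1$ close to $p-1$, and let $\delta'=(p-1)(p-\delta)<b$. Inequality \eqref{cacc} for $u$, with $\psi=R^{p+\delta D_1/b-D_1}\chi^{s-m}$, gives
\[
\int\tilde u^\delta(Rz_u)^p\chi^{s-m}w\le C\int\tilde u^\delta\chi^{s-m-p}w .
\]
Also $\int_{\Omega_{e^T}}w\le CTL_T$ and $\tilde u^bw=u^b$. Therefore, by H\"older's inequality,
\begin{align*}
\int v^aR^{-m}\chi^{s-m}&\le C\Big(\int\tilde u^\delta\chi^{s-m-p}w\Big)^{\frac{p-1}p}\Big(\int\tilde u^{\delta'}\chi^{s-m-p}w\Big)^{\frac1p}\\
&\le C(TL_T)^{1-\frac1B}(T\Psi')^{\frac1B}.
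\end{align*}
With \eqref{iv}, this gives $L_T^{1-B}\le C\Psi'/\Psi^B$ for all large $T$ with $L_T\le e^T$. For the other large $T$ we have $L_T^{1-B}\le e^{(1-B)T}$. Hence $\int^\infty L_T^{1-B}\dd T<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
On a complete manifold put $z_v=|\nabla v|/v$, and use Lipschitz cutoffs with compact support. By the chain rule and Young's inequality, \eqref{cacc} holds when $|\nabla\psi|\le\eta\psi$, and \eqref{picone} holds with right-hand side $\int|\nabla\phi|^p$. Beyond these inequalities, discreteness was used in the nonexistence proofs only through $z_v\le1$ in case (II) and $v<1$ in case (IV). So Lemma \ref{lem:apriori} and the nonexistence proofs in cases (I), (III) and (V) apply unchanged. Proposition \ref{prop:line} and Lemma \ref{lem:thick} below give the examples. This proves (a).

For nonexistence in (b) we argue as for $L^q$-Liouville theorems, see \cite{Hol00}. Let $0<\gamma\le a$ and $\gamma<m-1$. By Lemma \ref{lem:apriori} and H\"older's inequality,
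\[
b_k:=2^{-km}\int_{\Omega_{2^{k+1}}}v^\gamma\le C\,2^{-k(m+D_2\gamma/a)}M(2^{k+2}).
\]
Let $\varphi$ be the radial piecewise linear function that equals $1$ on $\Omega_1$ and drops by $c_k\ge0$ on $[2^k,2^{k+1}]$. Here $\sum_{k\ge0}c_k=1$, and only finitely many $c_k$ are nonzero. Inequality \eqref{cacc} with $\psi=\varphi^m$ gives
\[
0<\int_{\Omega_1}u^bv^{\gamma-m+1}\le C\sum_kc_k^mb_k .
\]
The infimum of the last sum is $(\sum_kb_k^{-1/(m-1)})^{1-m}$. So this series converges, and
\[
\int_1^\infty\Big(\frac{r^{m+D_2\gamma/a}}{M(r)}\Big)^{\frac1{m-1}}\frac{\dd r}r<\infty .
\]
Take $\gamma=a$ in case (II), and $\gamma$ close to $a$ in case (IV).

Now let $d>D_2+m$. In case (IV) we have $D_2+m=D_1$, and we use Proposition \ref{prop:line}. In case (II) we use Proposition \ref{prop:wedge} with $\ell(n)=n^{-\delta}$, where $\omega$ is close to $\omega_0$ and $\delta>0$ is so small that $D(\omega)+\delta/(\omega\theta)\le d$. In the metric given by the lengths $\rho_e$, the ball of radius $r\ge1$ about $o$ meets only columns with $n^\omega\le Cr$. So the edges meeting it have total mass at most $Cr^d$. In both cases Lemma \ref{lem:thick} produces the manifold.
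\end{proof}

\section{Appendix: Thickening a graph to a manifold}

We use standard facts on $p$-Laplace type equations: solvability of the Dirichlet problem, local boundedness, H\"older estimates, and the fact that a minimum of supersolutions is a supersolution \cite{Ser64,HKM}. We also use interior gradient regularity \cite{Tol84}.

\begin{lemma}\label{lem:thick}
Let an infinite connected graph have masses $\mu_e$ and lengths $\rho_e\le1$. Suppose that adjacent edges have uniformly comparable lengths, and that each ball of the length metric meets finitely many edges. Let \eqref{net} have a positive solution that changes by a bounded factor along each edge. Then, for any $\delta>0$, there is a complete three-dimensional Riemannian manifold with a positive solution of \eqref{sys}, on which $M(r)$ is at most $\delta$ times the total mass of the edges meeting the ball of radius $r$ about $o$.
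\end{lemma}

\begin{proof}
We describe the construction for $u$. The one for $v$ is the same and is carried out simultaneously.

\smallskip\noindent\emph{Edges.}
Regard $e$ as an interval of length $\rho_e$ with density $w_e=\mu_e/\rho_e$. Let $f_e$ be half the smaller value of $v^a$ at its ends. Extend $u$ to $e$ by solving $-(\Phi_p(u'))'=f_e$. By \eqref{net}, $\rho_e^pf_e\le Cu^{p-1}$ at the ends. So the extension, which is concave, is comparable on $e$ to its end values.

Let $s_e$ be minus the derivative of $u$ at a vertex $\xi$ in the direction of $e$. The function $\Phi_p(u')$ varies by $\rho_ef_e$ on $e$. So the mean value theorem and \eqref{net} give
\begin{equation}\label{kirch}
\sum_{e\ni\xi}w_e\Phi_p(s_e)\ge\mu(\xi)v(\xi)^a-\sum_{e\ni\xi}\mu_ef_e>0 .
\end{equation}

\smallskip\noindent\emph{Vertices.}
Fix $\xi$. Take a compact connected surface $\Sigma$ with one boundary circle for each $e\ni\xi$, and attach to these circles flat cylinders $[0,T]\times S^1$ of unit radius. Put the density $w_e/2\pi$ on the cylinder of $e$. Extend the metric and the density smoothly over $\Sigma$, independently of $T$. Let $h_T$ be the weighted $p$-harmonic function with boundary values $1-s_eT$, and put
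\[
E(\gamma)=\sum_{e\ni\xi}w_e|\gamma+s_e|^p .
\]
Comparison with functions that are constant on $\Sigma$ and linear on the cylinders shows that $h_T$ has energy at most $T\min E$. By local boundedness and the Poincar\'e inequality, its oscillation on $\Sigma$ is $O(T^{1/p})=o(T)$.

Let $T\gamma_T$ be a value of $h_T$ on $\Sigma$. Jensen's inequality along the cylinders bounds the energy from below by $T\sum_ew_e(|\gamma_T+s_e|-o(1))_+^p$. So $\gamma_T$ tends to the unique minimizer of $E$. This minimizer is negative, since $E'(0)>0$ by \eqref{kirch}. Fix $T$ so large that $h_T\le-2$ on $\Sigma$. As $\sigma\downarrow0$, the solution $h$ of $-\Delta_ph=\sigma$ with the same boundary values tends to $h_T$ uniformly on $\Sigma$. Fix $\sigma>0$ such that $h\le-1$ on $\Sigma$.

\smallskip\noindent\emph{Gluing.}
Replace $e$ by the tube $[0,\rho_e]\times S^1$ with metric $\mathrm dt^2+\varrho(t)^2\mathrm d\phi^2$ and density $w_e/(2\pi\varrho)$. For any smooth $\varrho>0$, the tube has volume $\mu_e$, and the function $u(t)$ satisfies $-\Delta_pu=f_e$ on it. At $\xi$, multiply the metric of the surface above by $\eps^2$ and its density by $1/\eps$, where $\eps=\eps_\xi$ is small. Take $\varrho=\eps$ near the end $\xi$ of each tube, and identify the rescaled cylinders with the initial parts of the tubes.

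On these cylinders, in the original coordinate $t\in[0,T]$, we have $u=u(\xi)+\eps(-s_et+o(1))$ as $\eps\to0$. So $u^*=u(\xi)+\eps h$ is smaller than $u$ near $t=0$ and larger than $u$ near $t=T$. Moreover $-\Delta_pu^*=\sigma/\eps\ge v(\xi)^a$ and $u^*\asymp u(\xi)$ for small $\eps$. Define $\hat u$ to be $u^*$ on $\Sigma$, $\min\{u,u^*\}$ on the cylinders, and $u$ elsewhere. Define $\hat v$ in the same way. These functions are positive and locally Lipschitz. They satisfy $-\Delta_p\hat u\ge c\hat v^a$ and $-\Delta_m\hat v\ge c\hat u^b$ weakly, with one constant $c>0$.

The rescaled $\Sigma$ has volume $O(\eps)$, which we make less than $\min_{e\ni\xi}\mu_e$. Collapsing each $\Sigma$ to its vertex and each tube to its edge is a proper $1$-Lipschitz map. So the surface is complete, and its balls have weighted volume at most three times the mass in the statement. Multiply the density by a small constant and call the result $w$. If $\mathbf g$ is the metric of the surface, take the product with a circle with metric $\mathbf g+w^2\mathrm d\psi^2$. This manifold is complete and satisfies the volume bound. On functions independent of $\psi$, its $p$-Laplacian and $m$-Laplacian are the weighted ones. Suitable constant multiples of $\hat u$ and $\hat v$ therefore solve \eqref{sys}.
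\end{proof}

\end{document}
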